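\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Opt}{\mbox{\sc Opt}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sq}{S_Q}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Tss}{T_{\mathrm{ss}}}
\newcommand{\Texp}{T_{\mathrm{expand}}}
\newcommand{\Locate}{\mbox{\sc Locate}}
\newcommand{\mypara}[1]{\vspace{10pt}\noindent\textbf{\sffamily #1}}
\newcommand{\smallpara}[1]{\vspace{6pt}\noindent\emph{#1}}

\begin{document}
\title{Range-Clustering Queries with Additive Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An approximate range-clustering query on a set $S$ of $n$ points in $\Reals^d$ consists of a box $Q$, an integer $k$ and a number $\eps>0$, and asks for a $(1+\eps)$-approximate $k$-clustering of $S\cap Q$. The known data structures extract a small sample of $S\cap Q$ and cluster it. For $k$-center clustering the fastest one, due to Oh and Ahn, spends $O(k\log^{d-1}n+(k/\eps^{d-1})\log n)$ time beyond what it takes to cluster the sample. We reduce this overhead in every dimension $d\ge2$, for all regular cost functions in the sense of Abrahamsen et al.
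\begin{itemize}
\item In the plane the overhead is $O(\log n)$, independent of $k$ and $\eps$, with the same $O(n\log n)$ storage as before. With $O(n^{1+\delta})$ storage this holds in any fixed dimension.
\item In $\Reals^3$ and $\Reals^4$ the overhead is $O(\log^{d-1}n)$ with near-linear storage. The same bound for our sampling task in $\Reals^5$ would improve the known bounds for colored range reporting.
\item For every $d\ge3$ we lower the storage to $O(n\log^{d-2+\delta}n)$ and at the same time cut the overhead by more than a logarithmic factor.
\item For min-sum cost functions our sample is a factor $k$ smaller.
\end{itemize}
\end{abstract}

\section{Introduction}

Someone exploring a large point set $S\subset\Reals^d$ may want to know how the points in a window $Q$ are grouped without listing them first. Abrahamsen, de Berg, Buchin, Mehr and Mehrabi~\cite{abbmm} formalized this as a \emph{range-clustering query}: given an axis-aligned box $Q$ and an integer $k\ge2$, partition $\Sq:=S\cap Q$ into at most $k$ clusters of small cost. In the approximate version the query also contains a number $\eps>0$, and the cost may exceed the optimum by a factor $1+\eps$.

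Such a query is answered by computing a small sample of $\Sq$ and passing it to a single-shot clustering algorithm, which has to read all of it. We call the remaining time the \emph{overhead}. In all earlier solutions the overhead is a product of a function of $n$ and a function of $k$ and $\eps$, because many regions near the boundary of $Q$ are searched one by one. We ask when these searches can be shared, so that the overhead depends on $n$ alone.

\mypara{Background.}
Nekrich and Smid~\cite{ns} gave structures that return a coreset of $\Sq$ when the parameters are fixed in advance. The main theorem of Abrahamsen et al.~\cite[Theorem~1]{abbmm} lets $k$ and $\eps$ be part of the query. It covers all $(c,f(k))$-regular cost functions, whose definition we recall below. With $u:=f(k)/(c\,\eps)$, it uses $O(n\log^{d-1}n)$ storage, a sample of size $O(ku^d)$, and overhead $O(k(u\log n)^{d-1})$. The authors ask whether this can be improved.

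Oh and Ahn~\cite{oa} did so for the $k$-center problem, where $u=O(1/\eps)$. With the same storage they obtain overhead $O(k\log^{d-1}n+(k/\eps^{d-1})\log n)$, the best bound we know of. They observe that a cell meeting only high-dimensional faces of $Q$ needs only a low-dimensional range query. They also treat $k$-median and $k$-means, which we do not consider.

Our problem is related to \emph{colored range reporting}, where one lists the $K$ distinct colors in a box. With near-linear storage, query time $O(\mathrm{polylog}\,n+K)$ is known up to dimension three; see Chan, He and Nekrich~\cite{chn} for an overview. We borrow three ideas from this area and from top-$k$ searching: representing a color by its first point and finding such points by range-maximum queries~\cite{gjs,muthu}, turning a union of orthants into disjoint boxes that are then stabbed (see~\cite{chn}), and selecting the best items by heap selection (see~\cite{rt}). What is different here is that the colors are grid cells, and the right grid is known only when the query has been answered.

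\mypara{Contributions.}
Table~\ref{tab} lists our bounds for the $k$-center problem. The theorems themselves hold for all regular cost functions.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
 & dimension & storage & overhead\\ \hline
\cite{abbmm} & $d\ge2$ & $n\log^{d-1}n$ & $(k/\eps^{d-1})\log^{d-1}n$\\
\cite{oa} & $d\ge2$ & $n\log^{d-1}n$ & $k\log^{d-1}n+(k/\eps^{d-1})\log n$\\ \hline
Theorem~\ref{thm:plane} & $d=2$ & $n\log n$ & $\log n$\\
Theorem~\ref{thm:large} & $d\ge2$ & $n^{1+\delta}$ & $\log n$\\
Theorem~\ref{thm:high} & $d=3,4$ & $n\log^{d+6}n$ & $\log^{d-1}n$\\
Theorem~\ref{thm:high} & $d\ge5$ & $n\log^{d+6}n$ & $\log^{d-1}n+(k/\eps^d)\log^{d-4}n\log\log n$\\
Theorem~\ref{thm:small} & $d\ge3$ & $n\log^{d-2+\delta}n$ & $\log n+(k/\eps)\log^{d-3}n\,(\log\log n)^2$\\ \hline
\end{tabular}
\medskip
\caption{Asymptotic bounds for $k$-center queries. Every query also clusters a sample of size $O(k/\eps^d)$. The constant $\delta>0$ is arbitrary.}
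\label{tab}
\end{table}

Theorems~\ref{thm:plane} and~\ref{thm:small} together improve on~\cite{abbmm,oa} in every dimension, without using more storage. An overhead of $O(\log n)$ is that of a single binary search. It cannot be avoided when coordinates are accessed by comparisons, since a query decides whether $\Sq$ is empty. The main technical result is Theorem~\ref{thm:high}, which rests on a bound on the number of minimal joins in three dimensions (Lemma~\ref{le:joins}). Theorem~\ref{thm:small} is closer to earlier work: it combines the top-down search of~\cite{abbmm} and the observation of~\cite{oa} with word-RAM range searching.

All our structures let the data determine the resolution of the sample. For the sum of the cluster radii this lowers the sample size from $O(k^{d+1}/\eps^d)$ to $O(k^d/\eps^d)$.

For $d\ge5$ and near-linear storage we do not obtain an overhead that depends on $n$ alone. Section~\ref{sec:disc} explains the obstacle.

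\section{Approximate Range-Clustering Queries}

This section reduces a clustering query to a question about grids. Throughout, $d\ge2$ is fixed and $0<\eps\le1$. The points of $S$ are distinct and, after a translation, have non-negative coordinates.

An \emph{$i$-cell}, or cell of \emph{level} $i$, is a half-open cube of the grid of side length $2^i$ through the origin. Any two cells are nested or disjoint. For $p\ne p'$ let $\lev(p,p')$ be the smallest $i$ such that $p$ and $p'$ share an $i$-cell. The \emph{Z-order} on $S$ is the order of a depth-first traversal of the cells, so the points in any cell are consecutive. Let $N_i(P)$ be the number of $i$-cells containing a point of $P$. A subset $R\subseteq P$ \emph{$i$-covers} $P$ if it has a point in each of these cells. For $i=-\infty$ this means $R=P$.

As in~\cite{abbmm,h}, we assume that $\lev(p,p')$ and the $i$-cell of a point can be computed in constant time. A memory cell holds a coordinate or a word of $\Theta(\log n)$ bits, and the usual word operations are available. All query bounds are worst-case. Preprocessing takes polynomial time, and we do not optimize it.

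Let $\Phi$ be a cost function on clusterings, and let $\Opt_k(P)$ be the least cost of a partition of $P$ into at most $k$ clusters. A set $R\subseteq P$ is a \emph{weak $r$-packing} of $P$ if each point of $P$ is within Euclidean distance $r$ of $R$. A set that $i$-covers $P$ is a weak $(\sqrt d\,2^i)$-packing.

\begin{definition}[\cite{abbmm}]
The function $\Phi$ is \emph{$(c,f(k))$-regular} if it has the following properties.
\begin{itemize}
\item Every cluster $C$ of a clustering $\C$ satisfies $c\cdot\diam(C)\le\Phi(\C)$.
\item If $R$ is a weak $r$-packing of $P\subseteq S$, then $\Opt_k(R)\le\Opt_k(P)$. Moreover, any $k$-clustering of $R$ can be expanded, in time $\Texp(n,k)$, to a $k$-clustering of $P$ whose cost is larger by at most $r\cdot f(k)$.
\end{itemize}
\end{definition}

We introduce one more parameter. Let $g(k)\le k$ be such that
\[
\sum_{C\in\C}\diam(C)^d\le g(k)\cdot(\Phi(\C)/c)^d
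\]
for every $k$-clustering $\C$. The choice $g(k)=k$ is always valid, so this is no restriction. We put
\begin{equation}\label{eq:m}
u:=\max\Big\{1,\frac{f(k)}{c\,\eps}\Big\},\qquad
m:=4^dk+\big\lceil g(k)(4\sqrt d\,u)^d\big\rceil=O(ku^d).
\end{equation}
Let $\Tss(N,k)\ge N$ be the time a single-shot algorithm needs to cluster $N$ points optimally, and write
\[
T^*:=\Tss(O(m),k)+\Texp(n,k).
\]

\mypara{Examples.}
The following values of $f$ are from~\cite{abbmm}. For the $k$-center problem in any $L_p$-metric, $f(k)=1$ and $\Texp=O(k)$, so $m=O(k/\eps^d)$. For the sum of the radii, and for the sum of the perimeters in the plane, $f(k)=O(k)$. For the root of the sum of the squared radii, $f(k)=\sqrt k$. In these three cases we may take $g(k)=1$, because the $\ell_d$-norm of the vector of diameters is at most its $\ell_2$-norm and its $\ell_1$-norm. Thus $m=O(u^d)$, compared with $O(ku^d)$ in~\cite{abbmm}.

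\mypara{The query algorithm.}
We ask for a grid in which $\Sq$ occupies about $m$ cells.

\begin{definition}
A \emph{packing query} consists of a box $Q$ and an integer $m\ge2$. An answer is a level $i\in\mathbb{Z}\cup\{-\infty\}$ and a set $R$ of $O(m)$ points that $i$-covers $\Sq$, such that $i=-\infty$ or $N_{i-1}(\Sq)\ge m$.
\end{definition}

To answer a clustering query we ask a packing query with $m$ as in~(\ref{eq:m}). As in~\cite{abbmm}, we then cluster $R$ and expand the result. These last two steps take time $O(T^*)$.

\begin{lemma}\label{le:reduce}
The resulting clustering has cost at most $(1+\eps)\Opt_k(\Sq)$.
\end{lemma}
\begin{proof}
If $i=-\infty$ we have clustered $\Sq$ itself. Otherwise let $s:=2^{i-1}$, so that $R$ is a weak $r$-packing for $r=2\sqrt d\,s$. By regularity it suffices to show $r f(k)\le\eps\,\Opt_k(\Sq)$. If this fails, then $\Opt_k(\Sq)/(cs)<2\sqrt d\,u$. A cluster $C$ meets at most $(\diam(C)/s+2)^d$ cells of level $i-1$. Summing over an optimal clustering gives
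\[
N_{i-1}(\Sq)\le2^{d-1}\sum_C\Big(2^d+\frac{\diam(C)^d}{s^d}\Big)<4^dk+g(k)(4\sqrt d\,u)^d\le m,
\]
a contradiction.\qed
\end{proof}

If the single-shot algorithm is only a $\gamma$-approximation, the same proof gives the factor $\gamma+\eps$.

\mypara{Items and priorities.}
Most of our structures store \emph{items} in arrays. An item has a \emph{witness} in $S$ and a \emph{priority} in $\mathbb{Z}\cup\{\infty\}$, and each array supports constant-time range-maximum queries on the priorities. A box $Q$ determines some subarrays, whose items we call \emph{active}. Active items have their witnesses in $Q$.

\begin{lemma}\label{le:select}
Suppose that the active items for $Q$ form $O(T)$ subarrays that can be found in $O(T)$ time, and that there are integers $D\ge1$ and $E\ge0$ such that for every integer $i$:
\begin{enumerate}
\item[(a)] the number $M_i$ of active items of priority greater than $i$ is at most $D\,(N_i(\Sq)+E)$;
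\item[(b)] from these items, a set of $O(1+M_i)$ points that $i$-covers $\Sq$ can be computed in $O(T+M_i)$ time.
\end{enumerate}
Let $M:=D(m+E)$. Then a packing query takes $O(T+M\log\log n)$ time, and $O(T+m)$ time if $M=O(m)$.
\end{lemma}
\begin{proof}
Splitting a subarray recursively at its maximum turns it into an implicit heap-ordered binary tree, in which children are found in constant time. We join these trees by $O(T)$ dummy nodes of infinite priority. Frederickson's algorithm~\cite{fred} selects the $t$-th largest key of such a tree in $O(t)$ time. So in $O(T+M)$ time we find the $M$-th largest active priority $i$, if it exists. It is finite by~(a), as $m\ge2$.

We have $M_{i-1}\ge M$, so $N_{i-1}(\Sq)\ge m$ by~(a). We also have $M_i<M$, so a traversal of the trees followed by~(b) yields a set $P$ of $O(M)$ points that $i$-covers $\Sq$. If there are fewer than $M$ active items, we instead apply~(b) at a precomputed level that separates all points of $S$. This gives $P=\Sq$, and we set $i=-\infty$. If $M=O(m)$ we are done.

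Otherwise we thin $P$. Sort it by rank in the Z-order, in $O(M\log\log n)$ time~\cite{han}, and remove duplicates. If $|P|<m$, return it. If not, let $i'$ be the $(m-1)$-th largest value of $\lev(p,p')$ over consecutive points $p,p'$ of $P$. Then $N_{i'}(P)<m\le N_{i'-1}(P)$. We return the level $\max(i,i')$ and one point of $P$ from each cell of that level that meets $P$.\qed
\end{proof}

\section{Logarithmic Overhead}

Let $X\subseteq S$ be ordered in some way. The \emph{first-point priority} of $p\in X$ is the minimum of $\lev(p,p')$ over all $p'$ preceding $p$, or $\infty$ if $p$ comes first. It exceeds $i$ exactly when $p$ is the first point of $X$ in its $i$-cell. One number per point thus encodes a cover for every level. In the plane we shall see that $O(\log n)$ such priority functions serve all query boxes.

\smallpara{Data structure.}
Build a balanced binary tree on the points of $S$ sorted by $y$-coordinate, breaking ties arbitrarily. In each non-root node, order the points starting from the end that faces its sibling. Let $\pi^y_h(p)$ be the first-point priority of $p$ in the node of depth $h$ containing it (and $0$ if there is no such node). Define $\pi^x_h$ in the same way for the $x$-coordinate. We tabulate these $O(\log n)$ functions in $O(n\log n)$ storage.

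Next build a range tree on $S$ with fractional cascading~\cite{book}, and concatenate all its associated arrays into one array of length $O(n\log n)$. For any box, $O(\log n)$ subarrays list the points inside it, and they can be found in $O(\log n)$ time.

For each priority function we add a range-maximum structure on this one array. The structure of Fischer and Heun~\cite{fh} uses $2N+o(N)$ bits for an array of length $N$ and returns the position of a maximum in constant time. Each function therefore costs only $O(n)$ words, and the total storage is $O(n\log n)$. (Succinct range-maximum structures are used in a similar way in~\cite{clp}.)

\smallpara{Query procedure.}
The case $|\Sq|\le1$ is handled by the range tree. Otherwise consider the first and last points of $S$ in the $y$-range of $Q$. Let $\nu_1,\nu_2$ be the children of their lowest common ancestor in the $y$-tree, and let $h$ be the depth of these children. The points in the $y$-range form an initial segment of $\nu_1$ together with an initial segment of $\nu_2$. Define $h'$ likewise for the $x$-range. The active items are the points of $\Sq$, each taken once with priority $\pi^y_h$ and once with priority $\pi^x_{h'}$.

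\begin{lemma}
These items satisfy Lemma~\ref{le:select} with $T=\log n$, $D=4$ and $E=0$.
\end{lemma}
\begin{proof}
In an $i$-cell, only the first point of $\nu_1$ and the first point of $\nu_2$ can be active with $\pi^y_h>i$. The same holds for the $x$-tree, which gives~(a).

For~(b), at most four $i$-cells contain a vertex of $Q$, and we handle each by one range query. Let $B$ be any other $i$-cell containing a point $p\in\Sq$. Then the $x$-range or the $y$-range of $B$ lies inside that of $Q$; say the $x$-range does. Assume $p\in\nu_1$, and let $p^*$ be the first point of $\nu_1$ in $B$. It does not come after $p$, so it is in the $y$-range of $Q$. It lies in $B$, so it is in the $x$-range of $Q$. Hence $p^*$ is active, and $\pi^y_h(p^*)>i$.\qed
\end{proof}

Since $T^*\ge m$, Lemmas~\ref{le:reduce} and~\ref{le:select} give our first result.

\begin{theorem}\label{thm:plane}
A set of $n$ points in $\Reals^2$ can be stored in $O(n\log n)$ space so that packing queries take $O(\log n+m)$ time. For every regular cost function, $(1+\eps)$-approximate range-clustering queries take $O(\log n+T^*)$ time.
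\end{theorem}

Inserting the single-shot algorithms of Hoffmann~\cite{hoff}, Agarwal and Procopiuc~\cite{ap}, and Feder and Greene~\cite{fg}, respectively, we obtain the following.

\begin{corollary}
With $O(n\log n)$ storage, planar $k$-center queries can be answered
\begin{enumerate}
\item[(i)] within a factor $1+\eps$ in $O(\log n+1/\eps^2)$ time, in the rectilinear case with $k\le3$;
\item[(ii)] within a factor $1+\eps$ in $O(\log n+(k/\eps)^{O(\sqrt k)})$ time, in the rectilinear and Euclidean cases;
\item[(iii)] within a factor $2+\eps$ in $O(\log n+(k/\eps^2)\log k)$ time, in the same two cases.
\end{enumerate}
\end{corollary}

With more storage, first-point priorities work in any dimension.

\begin{theorem}\label{thm:large}
For fixed $d$ and $\delta>0$, the query times of Theorem~\ref{thm:plane} can be achieved in $\Reals^d$ with $O(n^{1+\delta})$ storage.
\end{theorem}
\begin{proof}
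Use a $d$-level range tree of fan-out $b=\lceil n^{\delta/(2d)}\rceil$, with a next-level structure for every run of consecutive children of a node. All trees have constant height, so each point lies in $O(b^{2d})=O(n^\delta)$ canonical sets. For any box, $\Sq$ is the disjoint union of $O(1)$ last-level sets, found in $O(\log n)$ time. Order each such set arbitrarily and give its points their first-point priorities. Lemma~\ref{le:select} applies with $T=\log n$, $D=O(1)$ and $E=0$.\qed
\end{proof}

\section{Near-Linear Storage in Higher Dimensions}

In an ordinary range tree a single cell may be reported by polylogarithmically many canonical sets. We avoid this for four of the coordinates. One is removed by a geometric decomposition, and three are handled together.

\subsection{Removing One Coordinate}

\begin{lemma}\label{le:drop}
There is a family $\mathcal{Y}$ of subsets of $S$, of total size $O(n\log n)$, with the following property. For any box $Q$ we can find in $O(\log n)$ time $O(\log n)$ disjoint sets $Y\in\mathcal{Y}$ that together contain $\Sq$, such that
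\begin{enumerate}
\item[(i)] for each $Y$ we know a coordinate in which all points of $Y$ are within the range of $Q$, and
\item[(ii)] $\sum_YN_i(Y\cap Q)=O(N_i(\Sq)+\log n)$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a variant of the BBD-tree~\cite{bbd}. A \emph{donut} is a set $A\setminus B$, where $A$ is a cell and $B\subsetneq A$ is a cell or is empty. The \emph{subcells} of a cell are the $2^d$ cells of the next lower level inside it.

Consider a donut with at least two points of $S$. Let $C\subseteq A$ be a smallest cell containing more than half of them, and note that $C\not\subseteq B$. If $B\subsetneq C$, split the donut into $A\setminus C$ and the sets $C'\setminus B$, for the subcells $C'$ of $C$. Otherwise $B$ and $C$ are disjoint cells, and we let $F$ be the smallest cell containing both. We then split the donut into $A\setminus F$, the sets $F'\setminus(B\cup C)$ for the subcells $F'$ of $F$, and the subcells of $C$. In both cases each non-empty part is a donut with at most half of the points. Starting from a cell containing $S$ and discarding parts without points, we get a tree of constant degree and height $O(\log n)$.

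The hyperplanes bounding $B$ cut a donut $A\setminus B$ into at most $3^d$ half-open boxes. The family $\mathcal{Y}$ consists of the point sets of these boxes, over all nodes.

Given $Q$, descend from the root, stopping at each leaf and at each donut that contains no vertex of $Q$. At most $2^d$ donuts of each depth contain a vertex, so we stop at $O(\log n)$ disjoint donuts. A leaf has one point, which we keep if it is in $Q$. In any other of these donuts, no box contains a vertex of $Q$. Each box thus has a coordinate in which its range contains neither endpoint of the range of $Q$. So its range is either disjoint from that of $Q$, and we discard the box, or contained in it. This proves~(i).

An $i$-cell that meets a donut $A\setminus B$ without being inside it must contain $A$, or contain the non-empty cell $B$. So each donut has at most one such cell. Every other $i$-cell meets at most one of our donuts. As a donut contributes at most $3^d$ sets, (ii) follows.\qed
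\end{proof}

\subsection{Orthant Queries}

Let $X\subseteq S$, and fix $e\in\{2,3\}$ coordinates and a direction for each. In this subsection the relation $p\le q$ compares these $e$ coordinates only, after reflecting them as needed and replacing them by distinct ranks. Cells and levels still refer to the original points in $\Reals^d$. A query is an orthant, and we write $X_q:=\{p\in X:p\le q\}$.

Sort $X$ in Z-order, split it between two consecutive points $p,p'$ that maximize $\lev(p,p')$, and recurse. This gives a binary tree whose leaves are the points. An internal node $v$ gets the level $\lev(v):=\lev(p,p')$ of its split, and leaves get level $-\infty$. Levels do not increase downwards, and the maximal subtrees whose root has level at most $i$ are the point sets of the $i$-cells.

Call a node \emph{branching} if both its subtrees meet $X_q$. If $X_q\neq\emptyset$, then
\begin{equation}\label{eq:branch}
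\text{exactly $N_i(X_q)-1$ branching nodes have level greater than $i$.}
\end{equation}
We would like one active item per branching node. The tree may be very deep, however, and the regions of points $q$ for which the nodes are branching may be too complex to store. We therefore store two simpler kinds of region.

Decompose the tree into heavy paths, each continuing into the child with more leaves. Consider a path $H$ with internal nodes $v_1,\dots,v_t$ from top to bottom. Let $L_j$ be the set of points below the light child of $v_j$, let $L_{t+1}$ consist of the leaf of $H$, and let $n_H:=\sum_j|L_j|$. Then $\sum_Hn_H=O(|X|\log n)$. An index $j$ is \emph{present at $q$} if $L_j$ contains a point $p\le q$. Thus $v_j$ is branching if and only if $j$ and some larger index are present.

Let $p\vee p'$ denote the coordinatewise maximum and let $\rho:=\lceil\log^3n\rceil$. For $1\le j\le t$ define two sets:
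\begin{itemize}
\item $U_j$ consists of the minimal elements of $\{p\vee p':p\in L_j,\ p'\in L_l,\ l\ne j\}$.
\item $V_j$ consists of those minimal elements of $\{p\vee p':p\in L_j,\ p'\in L_l,\ l>j\}$ at which at most $\rho$ indices smaller than $j$ are present.
\end{itemize}
For each element we fix a pair $(p,p')$ that generates it. An index present at $a\le q$ is also present at $q$. This gives the following facts.
\begin{enumerate}
\item[(U)] There is an $a\in U_j$ with $a\le q$ if and only if $j$ and some other index are present at $q$.
\item[(V)] If there is an $a\in V_j$ with $a\le q$, then $v_j$ is branching. The converse holds if at most $\rho$ indices smaller than $j$ are present at $q$.
\end{enumerate}

The next lemma is where we need $e\le3$.

\begin{lemma}\label{le:joins}
$\sum_j|U_j|=O(n_H)$ and $\sum_j|V_j|=O(\rho\,n_H)$.
\end{lemma}
\begin{proof}
Let $a=p\vee p'$ be an element of $U_j$ or $V_j$. Since $e\le3$, one of the two points, call it $o$, agrees with $a$ in all coordinates except possibly one, call it $z$. We charge $a$ to $(o,z)$. Elements charged to the same pair agree outside coordinate $z$, so they are comparable. By minimality, a pair is therefore charged at most once by each set $U_j$ and at most once by each set $V_j$. The charges with $o=p$ total at most $e\,n_H$ in each family, because $p$ determines $j$.

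Now fix $(o,z)$ and one of the two families. Let $I$ be the set of indices $j$ that charge $(o,z)$ with $o$ in the role of $p'$, and let $a_j=p_j\vee o$ be the charged element, with $p_j\in L_j$. Each $p_j$ is strictly smaller than $o$ in every coordinate other than $z$. Hence, for distinct $j,l\in I$,
\begin{equation}\label{eq:swap}
a_l\le a_j\quad\Longrightarrow\quad p_j\vee p_l\le a_j\ \text{ and }\ p_j\vee p_l\neq a_j .
\end{equation}
For the sets $U_j$, the conclusion contradicts the minimality of $a_j$. As any two of the elements are comparable, $|I|\le1$.

For the sets $V_j$, the conclusion of~(\ref{eq:swap}) contradicts minimality when $l>j$. So $a_l\le a_j$ implies $l<j$. If $j$ is the largest index in $I$, it follows that $p_l\le a_l\le a_j$ for every other $l\in I$. All these indices are present at $a_j$, and so $|I|\le\rho+1$.\qed
\end{proof}

\smallpara{Data structure.}
For a finite set $W$, the region $\bigcup_{a\in W}\{q:a\le q\}$ can be partitioned into at most $2|W|$ boxes. To do so, process the elements by increasing last coordinate, and project their orthants onto the first $e-1$ coordinates. For $e=2$ the part newly covered by $a$ is an interval. For $e=3$ it splits into at most $s+1$ rectangles, where $s$ is the number of corners that $a$ removes from the current staircase. Extend each piece upwards from the last coordinate of $a$. The resulting box lies in the orthant of $a$, and we say it \emph{belongs to} $a$.

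We apply this to the following sets, and make each box an item:
\begin{itemize}
\item each $U_j$, where a box belonging to $p\vee p'$ has witness $p$ and priority $\lev(v_j)$;
\item each $V_j$, where a box belonging to $p\vee p'$ has witness $p'$ and priority $\lev(v_j)$;
\item $X$ itself, where a box belonging to $p$ has witness $p$ and priority $\infty$.
\end{itemize}
An item is active if its box contains $q$, and then its witness is in $X_q$. Each of the sets has at most one active item. By Lemma~\ref{le:joins} there are $O(|X|\log^4n)$ items in total.

We store the boxes in an $(e-1)$-level segment tree on the first $e-1$ coordinates~\cite{book}. At each last-level node they are sorted by their lower end in the last coordinate. The active items then form $O(\log^{e-1}n)$ prefixes of these arrays, which fractional cascading~\cite{cg} finds in $O(\log^{e-1}n)$ time. We also keep a range tree on the $e$ coordinates and the Z-rank. It finds a point of $X_q$ below a given node, if there is one, in $O(\log^3n)=O(\rho)$ time. The total storage is $O(|X|\log^6n)$.

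\begin{lemma}\label{le:orthant}
For every $i$, the number $M_i$ of active items of priority greater than $i$ is at most $3N_i(X_q)$. From these items, a set of $O(M_i)$ points that $i$-covers $X_q$ can be computed in $O(1+M_i)$ time.
\end{lemma}
\begin{proof}
Assume $X_q\ne\emptyset$, as otherwise no item is active. Call an active item \emph{reported} if its priority exceeds $i$. Let $b_H$ be the number of branching nodes of level greater than $i$ on the path $H$.

By~(V), $H$ has at most $b_H$ reported $V$-items. By~(U), each reported $U$-item comes from a branching node, except possibly the one for the largest present index. If that one is reported, then the node of the smallest present index is branching and has level greater than $i$, so $b_H\ge1$. Hence $H$ has at most $2b_H$ reported $U$-items. With~(\ref{eq:branch}) we get $M_i\le3(N_i(X_q)-1)+1$.

We output the witnesses of all reported items. In addition, for each path with more than $\rho$ reported $U$-items, we take the largest index $j^*$ among them, and search for a point of $X_q$ below the heavy child of $v_{j^*}$. These paths are identified with one counter per path. Each search takes $O(\rho)$ time, so together they take $O(M_i)$ time.

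Consider an $i$-cell that meets $X_q$, and let $w$ be the root of its subtree. If no proper ancestor of $w$ is branching, the cell contains all of $X_q$, and so it contains the witness of the item of priority $\infty$. Otherwise let $v_j$, on a path $H$, be the lowest branching proper ancestor, and let $w'$ be its child towards $w$. Then $\lev(v_j)>i$, and every point of $X_q$ below $w'$ lies in the cell. It remains to show that we output a point below $w'$.

\textsc{Case I:} $w'$ is the light child. By~(U), an item of $U_j$ is reported, and its witness is in $L_j$.

\textsc{Case II:} $w'$ is the heavy child, and at most $\rho$ indices smaller than $j$ are present. By~(V), an item of $V_j$ is reported, and its witness is in some $L_l$ with $l>j$.

\textsc{Case III:} $w'$ is the heavy child, and more than $\rho$ indices smaller than $j$ are present. These indices and $j$ all have reported $U$-items, so we perform a search for $H$, with $j^*\ge j$. If $j^*>j$, the witness of the $U$-item for $j^*$ is below $w'$. If $j^*=j$, the search finds a point below $w'$.\qed
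\end{proof}

\subsection{General Boxes}

Let $e:=\min(3,d-1)$. For each set $Y\in\mathcal{Y}$ of Lemma~\ref{le:drop} and each choice of an omitted coordinate, we build a multi-level binary search tree on the other $d-1$ coordinates. The last-level sets $X$ have total size $O(n\log^dn)$. For each of them we build the orthant structure on the coordinates of the last $e$ levels, for all $2^e$ choices of directions.

Given $Q$, we take the sets $Y$ from Lemma~\ref{le:drop} and omit the coordinate provided by~(i). On each of the first $d-1-e$ levels we decompose the query interval into $O(\log n)$ canonical sets, as in a range tree. On each of the last $e$ levels we split it only once, at the lowest common ancestor of its first and last points. This leaves at most two sets, each with a one-sided constraint.

Thus $Y\cap Q$ is the disjoint union of $O(\log^{d-1-e}n)$ sets of the form $X_q$. Over all $Y$ there are $O(\log^{d-e}n)$ such sets. They are found in $O(\log^{d-e+1}n)=O(\log^{d-1}n)$ time, and each contributes $O(\log^{e-1}n)$ subarrays. By Lemma~\ref{le:orthant} and Lemma~\ref{le:drop}(ii), the hypotheses of Lemma~\ref{le:select} hold with
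\[
T=\log^{d-1}n,\qquad D=O(\log^{d-1-e}n),\qquad E=\lceil\log n\rceil .
\]
For $d\le4$ we have $D=O(1)$. Then either $m\ge\log n$ and $M=O(m)$, or $M\log\log n=O(\log n\log\log n)=O(T)$. For $d\ge5$ we have $D=O(\log^{d-4}n)$. This proves the following theorem.

\begin{theorem}\label{thm:high}
A set of $n$ points in $\Reals^d$, with $d\ge3$, can be stored in $O(n\log^{d+6}n)$ space so that packing queries take time
\[
\begin{array}{ll}
O(\log^{d-1}n+m)&\text{for }d=3,4,\\[1mm]
O(\log^{d-1}n+m\log^{d-4}n\log\log n)\quad&\text{for }d\ge5.
\end{array}
\]
For every regular cost function, $(1+\eps)$-approximate range-clustering queries take this time plus $O(T^*)$, with $m$ as in~(\ref{eq:m}).
\end{theorem}

\section{Reducing the Storage}

We now give up the additive bound in return for less storage than in~\cite{abbmm,oa}. Let $d\ge3$. A \emph{successor query} asks for the point in a box that is smallest, or largest, in a given coordinate. Boxes are given in rank space.

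\begin{lemma}\label{le:succ}
Successor queries in $t$ dimensions can be answered in $O(\log\log n)$ time with $O(n\log\log n)$ storage for $t=2$, and in $O(\log^{t-3}n\,(\log\log n)^2)$ time with $O(n\log^{t-2+\delta}n)$ storage for $t\ge3$.
\end{lemma}
\begin{proof}
The case $t=2$ is due to Zhou~\cite{zhou}. For $t=3$ we use a result of Chan, Larsen and P\u{a}tra\c{s}cu~\cite{clp}: for weighted points in planar rank space, the lightest point in a rectangle can be found in $O(\log\log n)$ time with $O(n\log^\delta n)$ storage. Build a balanced tree on the coordinate $z$ to be minimized. At each node store this structure with weights $z$ and with weights $-z$. Add linear-size predecessor structures~\cite{willard} that convert to local ranks in $O(\log\log n)$ time.

Let the query be a rectangle times $[z_0,z_1]$. As in~\cite{nn}, a binary search on the path to the leaf $z_0$ finds the lowest node that has a point above the rectangle with $z\ge z_0$. Each of its $O(\log\log n)$ steps is one maximum query. The successor is the leaf itself, or else the result of a minimum query in the right child of that node. Finally we compare it with $z_1$. For $t>3$ we add $t-3$ range-tree levels.\qed
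\end{proof}

\smallpara{Data structure.}
We store the compressed octree of $S$~\cite{h}, with constant-time lowest common ancestors. An internal node $v$ has a point set $S_v$ and between two and $2^d$ children. Its cell $B_v$ is the smallest cell containing $S_v$, and its level is that of $B_v$. Leaves have level $-\infty$. With $v$ we store a point of $S_v$, the Z-interval of $S_v$, and the box $B_v$ in rank space. We build the structures of Lemma~\ref{le:succ} on the $d$ coordinates, and on the Z-rank together with each non-empty proper subset of the coordinates. The storage is $O(n\log^{d-2+\delta}n)$.

After converting $Q$ to rank space in $O(\log n)$ time, we use a procedure $\Locate(v)$. It returns the lowest common ancestor of $S_v\cap Q$ and a witness from this set, or reports that the set is empty. This is trivial if $v$ is a leaf or $B_v$ misses $Q$. Otherwise let $J(v)$ be the set of coordinates in which the range of $B_v$ is not inside that of $Q$. In these coordinates it contains an endpoint of the range of $Q$. Following~\cite{oa}, we ignore the other coordinates.
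\begin{itemize}
\item If $J(v)=\emptyset$, return $v$.
\item If $0<|J(v)|<d$, find the first and last points of $S_v\cap Q$ in Z-order by two successor queries in $|J(v)|+1$ dimensions. Return their lowest common ancestor.
\item If $|J(v)|=d$, find the extreme points of $S_v\cap Q$ in every coordinate, and return their lowest common ancestor. Its cell contains the bounding box of $S_v\cap Q$.
\end{itemize}
For $|J(v)|=s$ this takes time $O(\tau_s)$, where $\tau_0=1$, $\tau_1=\log\log n$, $\tau_s=\log^{s-2}n\,(\log\log n)^2$ for $2\le s<d$, and $\tau_d=\tau_{d-1}$. We put $\tau:=\tau_d$.

\smallpara{Query procedure.}
Assume $\Sq\neq\emptyset$. We maintain a set $\mathcal{F}$ of nodes, initially the result of $\Locate$ at the root. A step removes a node of largest level from $\mathcal{F}$ and inserts the non-empty results of $\Locate$ at its children. There are at least two of these. If only leaves remain, their witnesses form $\Sq$ and we stop.

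Suppose a step has just removed a node of level $i$. All nodes in $\mathcal{F}$ have level at most $i$. The lowest common ancestor of any two of them is a removed node, and so has level at least $i$. Hence
\begin{equation}\label{eq:inv}
\text{the witnesses $i$-cover $\Sq$, and }\ N_i(\Sq)\le|\mathcal{F}|\le N_{i-1}(\Sq).
\end{equation}

Phase~1 runs until $|\mathcal{F}|>2^dk$. Let $i_0$ be the level of the last node it removes, and let $i_1$ be the largest integer with $\sqrt d\,2^{i_1}\le2^{i_0-1}/u$. Phase~2 continues until $|\mathcal{F}|\ge m$ or all nodes in $\mathcal{F}$ have level at most $i_1$. We then cluster the $O(m)$ witnesses and expand the result.

\begin{lemma}
This gives a $(1+\eps)$-approximation, and the witnesses are computed in $O(\log n+ku^d+ku\tau)$ time.
\end{lemma}
\begin{proof}
If we stop with $|\mathcal{F}|\ge m$, then by~(\ref{eq:inv}) we have answered a packing query, and Lemma~\ref{le:reduce} applies. Otherwise the witnesses form a weak $r$-packing for $r=2^{i_0-1}/u$. By~(\ref{eq:inv}), some cluster of an optimal solution meets more than $2^d$ cells of level $i_0-1$. In some coordinate these cells have three different ranges, so the cluster has diameter at least $2^{i_0-1}$. Thus $rf(k)\le\eps\,c\,2^{i_0-1}\le\eps\,\Opt_k(\Sq)$, as required.

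Phase~1 has $O(k)$ steps. Using a van Emde Boas queue~\cite{veb} on the precomputed order of the nodes by level, it takes $O(k\tau)$ time. In Phase~2 we keep one bucket for each of the $O(1+\log u)$ levels in $(i_1,i_0]$, so a queue operation takes constant time. Since $J(w)\subseteq J(v)$ for a child $w$ of $v$ whose cell meets $Q$, removing $v$ costs $O(\tau_{|J(v)|})$.

The cells removed in Phase~2 lie inside the $O(k)$ cells of level $i_0$ that meet $\Sq$. For $s<d$, the number of them with level $i$ and $|J(v)|=s$ is $O(k\,2^{(i_0-i)(d-s)})$. Summed over all levels this is $O(ku^{d-s})$. For $s=d$ there are at most $2^d$ per level, and so $O(u)$ in total. Phase~2 therefore takes $O(\sum_{s=0}^{d-1}ku^{d-s}\tau_s)$ time.

We claim that $u^{d-s}\tau_s=O(u^d+u\tau)$ for each $s$. This is clear for $s=0$. For $s=1$ the term is at most $u^d$ if $u\ge\log\log n$, and otherwise at most $u(\log\log n)^{d-1}=O(u\tau)$. For $s\ge2$ it is at most $u\tau$ if $u\le\log n$, and otherwise $\tau_s=O(u^s)$.\qed
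\end{proof}

\begin{theorem}\label{thm:small}
For $d\ge3$ and fixed $\delta>0$, a set of $n$ points in $\Reals^d$ can be stored in $O(n\log^{d-2+\delta}n)$ space so that, for every regular cost function, $(1+\eps)$-approximate range-clustering queries take time
\[
O\big(\log n+ku\log^{d-3}n\,(\log\log n)^2+ku^d+T^*\big).
\]
\end{theorem}

\emph{Remark.} For the $k$-center problem the term $ku^d$ is absorbed by $T^*$. By the weighted AM--GM inequality, the overhead bound of~\cite{oa} is $\Omega((k/\eps)\log^{d-2+1/(d-1)}n)$. So ours is smaller by more than a factor $\log n$, for all $k$ and $\eps$.

\section{Discussion}\label{sec:disc}

With near-linear storage, we answer packing queries in time $O(\mathrm{polylog}\,n+m)$ up to dimension four. Going further would require progress on colored range reporting.

\begin{proposition}
A structure for packing queries in $\Reals^d$ with query time $O(T+m\sigma)$ yields one of the same size that reports the $K$ colors in a box in $\Reals^{d-1}$ in $O(\log n+T\log(K+2)+(K+1)\sigma)$ time.
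\end{proposition}
\begin{proof}
Put the colored points in rank space $\{0,\dots,n-1\}^{d-1}$, choose $\lambda$ with $2^\lambda\ge n$, and give the points of color $\chi\in\{0,\dots,n-1\}$ the last coordinate $\chi2^\lambda$. Extend the query box over all these last coordinates. Ask packing queries with $m=2,4,8,\dots$ until the returned level $i$ is at most $\lambda$. At such a level different colors lie in different cells, so the answer contains every color in the box. As long as $i>\lambda$, each color lies in one $(i-1)$-cell, and so $m\le N_{i-1}\le K$. Hence we stop with $m\le2K+2$.\qed
\end{proof}

For near-linear storage and $d-1\ge4$, the best bound we know for colored reporting in $\Reals^{d-1}$ spends $O((\log n/\log\log n)^{d-4}\log\log n)$ expected time per color~\cite{chn}. Theorem~\ref{thm:high} matches this cost per point up to powers of $\log\log n$. The proposition is a reduction only, and gives no unconditional lower bound.

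Several questions remain.
\begin{itemize}
\item Is there a converse reduction, from packing queries in $\Reals^d$ to colored reporting in $\Reals^{d-1}$, with constant cost per point?
\item Can the query time of Theorem~\ref{thm:high} be combined with the storage of Theorem~\ref{thm:small}?
\item Can the priorities be maintained efficiently under insertions and deletions?
\end{itemize}

\end{document}
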